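# Global smooth flows of 3-D Chaplygin gases outside a moving rigid body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study irrotational flows of a 3-D Chaplygin gas outside a smooth strictly convex rigid body which translates and rotates. The motion is prescribed, and its velocities are small but need not decay or converge as $t\to\infty$. We prove that small smooth initial perturbations produce a global smooth flow, which decays like the inverse distance from the body, uniformly in time. The low frequencies are controlled by the local decay of the solution itself for the Neumann problem, which Li and Yin derived from Morawetz's theorem. The high frequencies are controlled by a boundary estimate without loss of derivatives and a nonlinear radiation condition. As an application, we obtain global smooth solutions when the body is free and is driven by the pressure of the gas.

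## 1. Introduction

This paper concerns the global existence of smooth compressible flows around a moving body. Mathematically, this is an exterior problem for a quasilinear wave equation whose boundary keeps emitting waves, so that the solution does not decay in time. Physically, it contains the 3-D subsonic piston problem and the motion of a free solid in an ideal gas. We ask whether a body that moves gently forever can do so without ever producing a singularity.

For the Cauchy problem in 3-D, Christodoulou [2] and Klainerman [9] proved small data global existence under the null condition. For fixed obstacles with Dirichlet conditions, see Keel–Smith–Sogge [7] and Metcalfe–Sogge [14]. Li–Yin [10] treated Neumann conditions and deduced the global stability of a Chaplygin gas at rest outside a fixed convex obstacle. Hou–Yin–Yuan [6] recently obtained the 2-D analogue. All these proofs rest on decay in time.

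Less is known when the body moves. Linear waves outside moving obstacles were studied by Cooper–Strauss [3]. For the compressible Euler equations, Secchi [17] proved local existence in a prescribed time-dependent domain. For a free rigid body in a bounded container, Rousset–Su [15] proved local well-posedness and Li–Wiedemann [11] proved weak-strong uniqueness. We know of no global smooth existence theorem for a non-decaying prescribed motion, or for a free body, in this 3-D setting.

Let $K\subset\mathbb R^3$ be a smooth compact body containing the origin in its interior. We assume that $K$ is *strictly convex*, that is, $\partial K$ has positive principal curvatures. Let $\nu$ be the unit normal pointing out of $K$, and let $\mathcal O=\mathbb R^3\setminus K$. The body occupies $K(t)=X(t)+Q(t)K$, where $X(0)=0$, $Q(0)=I$ and
$$X'=Q\ell,\qquad Q'y=Q(\omega\times y).$$
Put $b=(\ell,\omega)\in\mathbb R^6$ and $W=\ell+\omega\times y$. We consider
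$$\begin{cases}\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\quad \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\rho^{-1}\nabla P=0,& x\notin K(t),\\ (\mathbf u-QW)\cdot Q\nu=0,& x=X+Qy,\ y\in\partial K,\\ (\rho,\mathbf u)(0,x)=(\rho_0,\mathbf u_0)(x),\quad \operatorname{curl}\mathbf u_0=0,\end{cases}\tag{1.1}$$
with the normalized Chaplygin law $P=P_0-1/\rho$, $P_0>1$. The data are smooth, and $(\rho_0-1,\mathbf u_0)$ is supported in $\{|x|\le M_0\}$ for a fixed $M_0$. The sound speed is $c=1/\rho$. The flow has a potential $\varphi$ which vanishes for large $|x|$, and
$$\mathbf u=\nabla\varphi,\qquad c^2=1+2\partial_t\varphi+|\nabla\varphi|^2.\tag{1.2}$$
Write $|b|_k=\sum_{j\le k}|b^{(j)}|$. Our main result is the following.

**Theorem 1.1.** *There are $\varepsilon_0,C>0$, depending only on $K$ and $M_0$, with the following property. Let $b\in C^\infty([0,\infty);\mathbb R^6)$, let the compatibility conditions of all orders hold, and suppose that*
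$$\sup_{t\ge0}|b(t)|_{60}+\|(\rho_0-1,\mathbf u_0)\|_{H^{60}(\mathcal O)}\le\varepsilon\le\varepsilon_0 .$$
*Then (1.1) has a unique global smooth solution, and*
$$\sum_{|\alpha|\le33}|\partial^\alpha\varphi(t,x)|\le\frac{C\varepsilon}{1+|x-X(t)|}\qquad\text{for all }t\ge0.\tag{1.3}$$

Suppose now that the body is free, with mass $m>0$, centre of mass $0$ and positive definite inertia tensor $\mathbb J$. Then $b$ is an unknown, and
$$m(\ell'+\omega\times\ell)=-\int_{\partial K}P\nu\,d\sigma,\qquad \mathbb J\omega'+\omega\times\mathbb J\omega=-\int_{\partial K}P\,y\times\nu\,d\sigma.\tag{1.4}$$

**Theorem 1.2.** *There are $\varepsilon_0,C>0$, depending only on $K,M_0,m,\mathbb J$, with the following property. If the compatibility conditions of all orders hold and*
$$|b(0)|+\|(\rho_0-1,\mathbf u_0)\|_{H^{60}(\mathcal O)}\le\varepsilon\le\varepsilon_0,$$
*then (1.1), (1.4) has a unique global smooth solution. It satisfies (1.3) and $\sup_t|b(t)|_{60}\le C\varepsilon$.*

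**Remark 1.1.** The equations determine all time derivatives of the unknowns at $t=0$. Compatibility means that these satisfy the time-differentiated boundary condition. In Theorem 1.1 it holds, for instance, if the gas is initially at rest and $b$ vanishes to infinite order at $t=0$. In Theorem 1.2 it holds if a sound pulse supported away from $K$ is sent towards a body at rest.

**Remark 1.2.** The body may vibrate forever, turn through unbounded angles and drift to infinity. By the boundary condition, (1.3) cannot in general contain a factor decaying in $t$. We do not determine the asymptotic behaviour of the free body.

**Remark 1.3.** Some restriction on the pressure law is needed. For polytropic gases, small perturbations can develop singularities even without a body [18].

The proof starts from the key idea of Li–Yin [10]. For the Neumann problem, energy estimates see only the gradient of the solution, whereas cutting off the obstacle produces the solution itself. They recover the solution from its gradient through spherical means, and they use an elliptic estimate containing only the gradient. We use both tools. We show that, in the frame of the body, the potential is within a quadratic error of a solution of a Neumann problem for a *fixed* obstacle with a compactly supported source. Their exponential decay estimate then bounds the potential uniformly in time.

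This bound loses derivatives, and no time decay is available to compensate. We therefore prove that high frequencies leave the body.

- Near the boundary we use a Morawetz multiplier adapted to the layer of width $\lambda^{-2/3}$ at frequency $\lambda$. This is the classical scale of diffraction (compare [19]).
- Away from the body we use the transformation of Bordemann–Hoppe [1], which turns the gas into a timelike minimal surface and makes the nonlinearity cubic. A global form of Hörmander's positive commutator argument [5] then shows that almost no high-frequency energy returns.
- The decay in space comes from the null structure, Lorentz boosts centred along the trajectory, and the finite overlap argument of Keel–Smith–Sogge [8].

Sect. 2 contains basic lemmas. Sect. 3 and Sect. 4 give the estimates near the body and away from it. Theorem 1.1 is proved in Sect. 5, using the local theory of Sect. 6. Theorem 1.2 is proved in Sect. 7. Two commutator lemmas are in Appendix A.

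We use the following conventions.

- After scaling $(t,x)$, both $K$ and the support of the data lie in the open ball $B_{1/2}$. By finite propagation speed, $\varphi=0$ for $|x|\ge t+1/2$.
- $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, and $\partial^{\le k}$ collects all derivatives of order at most $k$. $E$ is the forward fundamental solution of $\Box$.
- $\mathcal O_R=\mathcal O\cap B_R$, $d=\operatorname{dist}(\cdot,K)$, and $\|U(t)\|_{k,R}=\|\partial^{\le k}U(t)\|_{L^2(\mathcal O_R)}$. A norm without subscript is an $L^2$ norm.
- $\chi\in C_0^\infty(B_2)$ is radial and equals $1$ on $B_1$. The smooth function $\tilde\chi$ vanishes on $B_{3/4}$ and equals $1$ outside $B_1$. The smooth function $\eta$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

## 2. Preliminaries

In the frame of the body, $x=X(t)+Q(t)y$, set
$$\Phi(t,y)=\varphi(t,x),\qquad U=(a,u)=(c-1,Q^T\mathbf u),\qquad \tilde u=u-W,\qquad \mathcal D=\partial_t+\tilde u\cdot\nabla .$$
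For $V=(V_0,V')$ with values in $\mathbb R\times\mathbb R^3$, let
$$LV=(\mathcal DV_0-c\operatorname{div}V',\ \mathcal DV'-c\nabla V_0).$$
With $\mathbf n=(\nu,y\times\nu)$, problem (1.1) becomes
$$LU=(0,-\omega\times u)\ \text{ in }\mathcal O,\qquad u\cdot\nu=b\cdot\mathbf n\ \text{ on }\partial K.\tag{2.1}$$
In particular, $\tilde u$ is tangent to $\partial K$. By (1.2),
$$\nabla\Phi=u,\qquad \partial_t\Phi=a+\tfrac12(a^2-|u|^2)+W\cdot u.\tag{2.2}$$
Since $\partial_t\rho+\operatorname{div}(\rho\tilde u)=0$ and $\rho c=1$, every $V$ satisfies
$$\partial_t\big(\tfrac12\rho|V|^2\big)+\operatorname{div}\big(\tfrac12\rho|V|^2\tilde u-V_0V'\big)=\rho V\cdot LV.\tag{2.3}$$
We fix a small $\delta_*>0$, depending only on $K$, and often assume
$$|\partial_{t,x}^{\le4}(c-1,\mathbf u)|+|b|_4\le\delta_*\quad\text{everywhere}.\tag{S}$$

**Lemma 2.1 (Minimal surface form [1]).** *Suppose that $|\partial\varphi|$ is small. Define $f(s,x)$ locally by $f(t+\varphi(t,x),x)=\varphi(t,x)$, and let $J=(1-f_s^2+|\nabla f|^2)^{1/2}$. Then*
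$$c=\frac{J}{1-f_s},\qquad \mathbf u=\frac{\nabla f}{1-f_s},\qquad \Box f+H^{\alpha\beta}(\partial f)\partial^2_{\alpha\beta}f=0,\tag{2.4}$$
*where $H^{\alpha\beta}(\xi)=\xi^\alpha\xi^\beta/(1+\xi^\gamma\xi_\gamma)$ and indices are raised with $\operatorname{diag}(-1,1,1,1)$.*

*Proof.* The chain rule gives $1+\varphi_t=(1-f_s)^{-1}$ and $\nabla\varphi=\nabla f/(1-f_s)$. With (1.2), this proves the first two formulas. Since $dt=(1-f_s)ds-\nabla f\cdot dx$, conservation of mass becomes
$$\partial_s\frac{1-f_s+|\nabla f|^2}{J}+\operatorname{div}\frac{(1-f_s)\nabla f}{J}=0 .$$
The left side equals $(1-f_s)\partial_\alpha(J^{-1}\partial^\alpha f)$, which proves the third formula. ∎

**Lemma 2.2 (Elliptic estimate).** *Assume (S). For $k\ge1$ and $1\le R\le30$,*
$$\|U(t)\|_{k,R}\lesssim\|\partial_t^kU(t)\|_{L^2(\mathcal O_{R+1})}+\|U(t)\|_{k-1,R+1}+|b(t)|_{k-1}.$$
*The constant depends on $k$ and on a bound for the derivatives of $(U,b)$ of order at most $(k+1)/2$.*

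*Proof.* Eliminating $\nabla a$ from (2.1) gives the uniformly elliptic problem
$$(c^2\delta^{ij}-\tilde u^i\tilde u^j)\partial^2_{ij}\Phi=c\,\partial_ta+\tilde u\cdot(\partial_tu+\omega\times u),\qquad\partial_\nu\Phi=b\cdot\mathbf n .$$
As in [10, Lemma 2.3], we apply the local $H^2$ estimate for the Neumann problem after subtracting the mean, so that only the gradient remains on the right.

Apply this to $\partial_t^j\Phi$ and its derivatives (tangential ones near $\partial K$), and recover the normal derivatives from the equation. Each commutator is a product of derivatives of order at most $k-1$, all but one of which are bounded. Hence $\|\partial_t^ju\|_{H^{k-j}}$ is bounded by
$$\|\partial_t^{j+1}U\|_{H^{k-j-1}}+\|U\|_{k-1,R+1}+|b|_{k-1},$$
with the first norm taken on a slightly larger ball. The equation $c\nabla a=\mathcal Du+\omega\times u$ gives the same bound for $\partial_t^ja$. Conclude by downward induction on $j$. ∎

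The next lemma is a form of [10, Lemma 2.5]. We include a short proof.

**Lemma 2.3 (Local decay of the solution itself).** *Let $\Box\Psi=F$ in $(0,T)\times\mathcal O$ and $\partial_\nu\Psi=0$ on $\partial K$. Suppose that $F$ and the initial data are supported in $B_2$. Then, for some $\sigma_0>0$,*
$$\|(\Psi,\partial\Psi)(t)\|_{L^2(\mathcal O_{30})}\lesssim e^{-\sigma_0t}\|\partial\Psi(0)\|+\int_0^te^{-\sigma_0(t-s)}\|F(s)\|\,ds .$$

*Proof.* For the Neumann problem outside a smooth strictly convex body in $\mathbb R^3$, the local energy of solutions with data in a fixed ball decays exponentially, relative to the initial energy [13, 12]. With Duhamel's principle, this gives the estimate for $\partial\Psi$.

Let $\bar\Psi(t,r)$ be the mean of $\Psi$ over $|y|=r$. For $r\ge2$, the function $r\bar\Psi$ solves the 1-D wave equation with zero data, so $(\partial_t+\partial_r)(r\bar\Psi)=0$. Thus $\bar\Psi=-r(\partial_t+\partial_r)\bar\Psi$ is controlled by $\partial\Psi$. Poincaré's inequality completes the proof. ∎

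**Lemma 2.4 (Lifting of boundary data).** *Assume (S) on $[t_1,t_2]$. Let $g\in C^\infty([t_1,t_2];\mathbb R^6)$ and $\iota>0$. There is a $C^1$ field $V_g$, supported in $\{d\le1/8\}$, such that $V_g'\cdot\nu=g\cdot\mathbf n$ on $\partial K$ and*
$$\|V_g(t)\|^2+\|LV_g(t)\|^2\lesssim\int_{[t-1,t]\cap[t_1,t_2]}|g|^2\,ds+\iota .$$

*Proof.* Extend $\tilde u$ and $c-1$ near $\partial K$ to all times, with $C^3$ norm $O(\delta_*)$. Consider
$$(\mathcal D\tau)^2=c^2|\nabla\tau|^2,\qquad \tau|_{\partial K}=t,\qquad\partial_\nu\tau<0 .$$
For $\tilde u=0$ and $c=1$ the solution is $t-d$. The method of characteristics therefore gives a solution on $\{d\le1/8\}$ which is $C^2$-close to $t-d$. In particular, $t-1\le\tau\le t$.

Extend $g$ smoothly to $t<t_1$, with squared $L^2$ norm there at most $\iota$. Extend $\mathbf n$ as a constant along normals, and put
$$V_g=\eta(16d-1)\,\big(g(\tau)\cdot\mathbf n\big)\,\big(-1,\,-c\nabla\tau/\mathcal D\tau\big).$$
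On $\partial K$ we have $\mathcal D\tau=1$ and $\nabla\tau=-\nu/c$, which gives the boundary value. By the eikonal equation, the terms of $LV_g$ containing $g'(\tau)$ cancel. So $|V_g|+|LV_g|\lesssim|g(\tau)|$. Integrate in $d$, using $\partial_d\tau\approx-1$. ∎

## 3. Energy estimates near the body

### 3.1. Estimates on bounded time intervals

**Lemma 3.1.** *Let a smooth solution of (1.1) satisfy (S) on $[t_1,t_2]$. Let $k\ge1$, $R\ge2$ and $R'=R+2(t_2-t_1)$. Then*
$$\|U(t_2)\|_{k,R}^2\lesssim\|U(t_1)\|_{k,R'}^2+|b(t_1)|_{k-1}^2+\int_{t_1}^{t_2}|b|_k^2\,dt .$$
*The constant depends on $k$, on $R'$, and on a bound for the derivatives of $(U,b)$ of order at most $(k+1)/2$ on $[t_1,t_2]\times\mathcal O_{R'}$.*

*Proof.* Let $R(t)=R+2(t_2-t)$ and $g=b^{(k)}$. Define
$$\mathcal E(t)=\int_{\mathcal O_{R(t)}}\Big(\rho|\partial_t^kU-V_g|^2+\rho|\tilde\chi\,\partial^{\le k}U|^2+|\partial^{\le k-1}U|^2\Big)dy .$$
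Lemma 2.2 with $R=1$ gives $\|U\|^2_{k,R(t)}\lesssim\mathcal E+\|V_g\|^2+|b|^2_{k-1}$.

Apply (2.3) to the first two fields in $\mathcal E$. The flux through $\partial K$ vanishes. The flux through the outer sphere has the favourable sign, because $\omega\times y$ is tangent to that sphere and $c+|u|+|\ell|<2$. In every commutator term, all factors but one have order at most $(k+1)/2$. Therefore
$$\mathcal E'\lesssim\mathcal E+|b|_k^2+\|V_g\|^2+\|LV_g\|^2 .$$
Use Gronwall's inequality and Lemma 2.4, and let $\iota\to0$. ∎

### 3.2. A time-space estimate without loss of derivatives

**Proposition 3.2.** *Let $\mathcal P=(\partial_t+\tilde u\cdot\nabla)^2-c^2\Delta$. Suppose that $\tilde u$ is tangent to $\partial K$ and that $\|(\tilde u,c-1)\|_{C^3(\mathbb R\times\mathcal O_{30})}\le\delta$, with $\delta$ small. Then every smooth $\psi$ with compact support in $\mathbb R\times(\overline{\mathcal O}\cap B_{30})$ satisfies*
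$$\|\partial\psi\|\lesssim\|\mathcal P\psi\|+\|\psi\|+\|\partial_\nu\psi\|_{L^2(\mathbb R;H^{1/2}(\partial K))}.\tag{3.1}$$
*The norms are taken in time and space, and the constant is independent of the length of the time support.*

*Proof.* Write $-\mathcal P=\mathcal P_0+O(\delta)\partial$, where $\mathcal P_0=\partial_\alpha g^{\alpha\beta}\partial_\beta$ and $g^{\alpha\beta}$ is $C^3$-close to $\operatorname{diag}(-1,1,1,1)$. Let $\Sigma=\mathbb R\times\partial K$. By tangency,
$$\mathsf N:=g^{\alpha\beta}\partial_\alpha d\,\partial_\beta=c^2\partial_d+O(\delta d)\partial .\tag{3.2}$$

**Step 1. One time frequency.** Suppose first that $\psi$ is a Schwartz function of $t$ with time spectrum in $\lambda/2\le|\tau|\le2\lambda$. Define $h\le1$ by $h^3\lambda^2=A$, where $A\ge1$ is a large constant.

Let $p(d)=d+p_0(d/h)$, where $p_0$ is smooth and nondecreasing, $p_0(s)=s$ for $s\le1$, and $p_0$ is constant for $s\ge2$. On $\mathcal O_{30}$ we have $p\approx\min(1,d/h)$ and $p'\ge1$, and $p'\ge1/h$ for $d\le h$. Put
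$$Y=p\,\mathsf N,\qquad q=\tfrac12\partial_\beta Y^\beta-\kappa p,$$
with $\kappa>0$ small. Since $Y=0$ on $\Sigma$, integration by parts gives
$$\begin{aligned}-\int\mathcal P_0\psi\,(Y\psi+q\psi)=&\int p'(\mathsf N\psi)^2+\int p\Big(\nabla^2d(\nabla\psi,\nabla\psi)+\kappa(\psi_t^2-|\nabla\psi|^2)+O(\delta|\partial\psi|^2)\Big)\\&-\frac12\int(\mathcal P_0q)\psi^2+\int_\Sigma\Big(q\psi\,\mathsf N\psi-\frac12(\mathsf Nq)\psi^2\Big).\end{aligned}$$
By strict convexity, $\nabla^2d\ge0$, and $\nabla^2d$ is uniformly positive on $(\nabla d)^\perp$ in $\mathcal O_{30}$. In view of (3.2), for small $\kappa$ and $\delta$ the first two integrals on the right dominate a multiple of
$$\mathcal I=\int p|\partial\psi|^2+h^{-1}\int_{d<h}(\partial_d\psi)^2 .$$
We also have $|\mathcal P_0q|\lesssim h^{-3}p+h^{-1}$ and $|q|\lesssim h^{-1}$. On $\Sigma$, $|\mathsf Nq|\lesssim h^{-1}$ because $p''(0)=0$.

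As $p$ is independent of $t$, we have $\lambda^2\int p\psi^2\lesssim\mathcal I$. Hence $h^{-3}\int p\psi^2\lesssim A^{-1}\mathcal I$. The one-dimensional Poincaré and trace inequalities on $0<d<h$ give
$$\|\psi\|^2\lesssim\int p\psi^2+h^2\int_{d<h}(\partial_d\psi)^2\lesssim h^3\mathcal I,\qquad\|\psi\|^2_{L^2(\Sigma)}\lesssim h^2\mathcal I .$$
Consequently, with a constant independent of $A$,
$$\mathcal I\lesssim\big(\|\mathcal P_0\psi\|+\|\partial_\nu\psi\|_{L^2(\Sigma)}\big)\mathcal I^{1/2}+(A^{-1}+h)\mathcal I .$$
Fix $A$ large. For $\lambda\ge\lambda_0$ the last term is absorbed, and so
$$\lambda\|\psi\|\lesssim\|\mathcal P_0\psi\|+\|\partial_\nu\psi\|_{L^2(\Sigma)}.\tag{3.3}$$

**Step 2. Summation.** Let $\mathcal R$ denote the right side of (3.1). Multiplication by $\tilde u$ or $c-1$ has norm $O(\delta)$ on $H^{-1}(\mathbb R_t)$. Apply the $H^2$ estimate for the Neumann Laplacian to $\langle D_t\rangle^{-1}\psi$ and use the equation. After absorbing the $O(\delta)$ terms,
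$$\|\langle D_t\rangle^{-1}\partial^2\psi\|\lesssim\|\partial\psi\|+\mathcal R .$$
Now apply (3.3) to the Littlewood–Paley pieces of $\psi$ in $t$ and sum the squares. Lemma A.2 bounds the commutators by $C\delta\|\langle D_t\rangle^{-1}\partial^2\psi\|$. The frequencies below $\lambda_0$ are bounded by $\|\psi\|$. Thus $\|\psi_t\|\lesssim\mathcal R+\delta\|\partial\psi\|$.

Finally, Green's formula gives
$$\|\nabla\psi\|^2\lesssim\|\psi_t\|^2+\|\psi\|\|\mathcal P_0\psi\|+\|\psi\|_{L^2(\Sigma)}\|\partial_\nu\psi\|_{L^2(\Sigma)} .$$
The trace theorem now yields (3.1). ∎

## 4. Decay estimates away from the body

In this section there is no boundary. Let $Z:\mathbb R\to\mathbb R^3$ be smooth, with $|Z'|\lesssim\delta\ll1$. Write
$$z=(t,x),\qquad\mathbf y=x-Z(t),\qquad\hat{\mathbf y}=\mathbf y/|\mathbf y|,\qquad r=\langle\mathbf y\rangle .$$
We use the following norms, which are uniform in time:
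$$[F]_\sigma=\sup_{R=1,2,4,\dots}\ \sup_{t_0}R^\sigma\|F\|_{L^2(A_R(t_0))},\qquad A_R(t_0)=\{|t-t_0|\le R,\ R\le r<2R\},$$
$$\|G\|_{(k)}=\sup_{t_0}\|G\|_{H^k((t_0,t_0+1)\times\mathbb R^3)} .$$
Define the retarded time $t_*$ by $t-t_*=|x-Z(t_*)|$. Put $x_*=Z(t_*)$ and
$$\bar\partial=\nabla+\frac{x-x_*}{|x-x_*|}\partial_t .$$
The null form $\mathcal Q(v,\tilde v)=v_t\tilde v_t-\nabla v\cdot\nabla\tilde v$ satisfies
$$|\mathcal Q(v,\tilde v)|\lesssim|\bar\partial v||\partial\tilde v|+|\partial v||\bar\partial\tilde v|.\tag{4.1}$$

**Lemma 4.1 (Retarded potentials).** *Let $F\in C_0^\infty(\mathbb R^4)$, $v=E*F$ and $\sigma>3/2$. Then*
$$r|v|\lesssim[F]_\sigma+[\partial_tF]_\sigma,\qquad[\bar\partial v]_0\lesssim[F]_\sigma .$$

*Proof.* Let $(s,x')$ lie on the backward light cone of $z$. Then $|s-t_*|\le|x'-x_*|$, and hence $r(s,x')\approx\langle x'-x_*\rangle$.

The part of the cone where $\langle x'-x_*\rangle\approx R$ therefore meets only $O(1)$ sets $A_{R'}(t_0)$, with $R'\approx R$. By Sobolev's inequality in $t$, the $L^2(dx')$ norm of $F$ on this part is $O(R^{-\sigma}([F]_\sigma+[\partial_tF]_\sigma))$. The $L^2(dx')$ norm of $|x-x'|^{-1}$ there is $O(R^{3/2}/r(z))$. Summing over $R$ in Kirchhoff's formula proves the first estimate.

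For the second, let $[F]_\sigma=1$. Let $F_{R,k}$ be the restriction of $F$ to $\{kR\le t<(k+1)R,\ R\le r<2R\}$, and let $v_{R,k}=E*F_{R,k}$. The boosts
$$\Gamma=(t-kR)\nabla+(x-Z(kR))\partial_t$$
commute with $\Box$ and are divergence free. So the energy inequality gives
$$\|\partial v_{R,k}(t)\|\lesssim R^{1/2-\sigma},\qquad\|\Gamma v_{R,k}(t)\|\lesssim R^{3/2-\sigma}.$$
By Huygens' principle and the first paragraph, $|t_*-kR|\lesssim R$ on the support of $v_{R,k}$. For fixed $R$, these supports thus have bounded overlap. On them, $|x-x_*|\bar\partial=\Gamma+O(R)\partial$.

Fix a set $A_{R_1}(t_0)$. If $R\le R_1$, it meets $O(R_1/R)$ of the supports, and
$$\Big\|\sum_k\bar\partial v_{R,k}\Big\|_{L^2(A_{R_1}(t_0))}\lesssim R_1^{-1}R_1^{1/2}(R_1/R)^{1/2}R^{3/2-\sigma}=R^{1-\sigma}.$$
If $R>R_1$, it meets $O(1)$ of them, and the same norm is $O(R_1^{1/2}R^{1/2-\sigma})=O(R^{1-\sigma})$. Sum over $R$. ∎

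Let $\mathcal B_M$ be the class of functions $B$ with $0\le B\le M$ and $|\partial B|\le M$ which, for some $t_0$, are supported in $\{|t-t_0|\le M,\ 10\le|\mathbf y|\le M\}$. Set
$$\mathfrak q(\partial w)=-w_t\,\hat{\mathbf y}\cdot\nabla w-\tfrac1{20}|\partial w|^2 .$$
A lower bound for $\int B\,\mathfrak q(\partial w)$ expresses that the energy of $w$ flows outwards.

**Lemma 4.2 (High frequencies).** *Let $v=E*F_0$ with $F_0\in C_0^\infty(\mathbb R^4)$, and let $w=\partial^\alpha v$ with $|\alpha|\le60$. Suppose that*
$$\Box w+h^{\beta\gamma}\partial^2_{\beta\gamma}w=F_1+F_2,\qquad|\partial^{\le2}h|\lesssim\delta r^{-2},\qquad\operatorname{supp}F_2\subset\{|\mathbf y|\le2\}.$$
*Put $\mathfrak m=[\partial w]_{-9/8}$ and $\mathfrak l=\sup r|v|$.*

(i) *If $\delta$ is small, then $\mathfrak m\lesssim[F_1]_{7/8}+[F_2]_{7/8}+\mathfrak l$.*

(ii) *Given $\gamma>0$ and $M$, if $\delta$ is small enough, then for all $B\in\mathcal B_M$,*
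$$\int B\,\mathfrak q(\partial w)\ge-\gamma\big(\mathfrak m+[F_2]_{7/8}\big)^2-C_{\gamma,M}\big([F_1]_{7/8}+\mathfrak l\big)^2 .$$

*Proof.* Write $F=F_1+F_2$. Note that $\mathfrak m<\infty$, since $\partial w\in L^\infty_tL^2_x$. We choose $\theta\ll1$, $A\ge1$, $\Lambda\gg1$ and $\delta$, in this order. Constants $C'$ may depend on $\theta$ and $A$. Constants $C''$ may also depend on $\Lambda$.

**Step 1. Decomposition.** Take finitely many real even symbols of order zero in $\xi=(\xi_0,\xi')$ with
$$\pi_{\rm low}^2+\pi_{\rm ell}^2+\sum_j\pi_j^2=1 .$$
Here $\pi_{\rm low}$ has compact support, and the others are supported in $|\xi|\ge1$. The symbol $\pi_{\rm ell}$ vanishes conically near the light cone. The symbol $\pi_j$ is supported in $|\xi'+\xi_0e_j|\le\theta|\xi_0|$ for some $e_j\in\mathbb S^2$.

Let $w_{\rm low},w_{\rm ell},w_j$ be the images of $w$ under the operators $\pi(D/\Lambda)$. Since $\pi_{\rm low}(D/\Lambda)$ has a Schwartz kernel, $|\partial w_{\rm low}|\le C''\mathfrak l/r$. Next, invert $\Box$ on the support of $\pi_{\rm ell}$, writing $h\partial^2w=\partial(h\partial w)-\partial h\,\partial w$. Lemma A.1 gives
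$$[\partial w_{\rm low}]_{-9/8}\le C''\mathfrak l,\qquad[\partial w_{\rm ell}]_{-9/8}\le C'\Lambda^{-1}[F]_{7/8}+C''\delta\mathfrak m.\tag{4.2}$$
The function $g_j=\nabla w_j+e_j\partial_tw_j$ is obtained from $\partial_tw_j$ by a multiplier whose symbol is $O(\theta)$. So for each weight $m$ used below, Lemma A.1 gives
$$\|mg_j\|\le(C\theta+C'\Lambda^{-1})\|m\partial w_j\|.\tag{4.3}$$

**Step 2. A weight decreasing along rays.** Fix $e=e_j$, $R\ge1$ and $z_0=(t_0,Z(t_0))$. Let $\mathbf y^\perp$ be the part of $\mathbf y$ orthogonal to $e$, and put
$$\phi_1=t-t_0+4|x-Z(t_0)-(t-t_0)e|,\qquad\phi_2=e\cdot\mathbf y-\langle\mathbf y^\perp\rangle .$$
Both functions have bounded gradient, and $(\partial_t+e\cdot\nabla)\phi_i\ge1/2$.

Let $k$ be smooth and nonincreasing, with $k=A$ on $(-\infty,-8]$ and $k=1$ on $[-6,\infty)$. Define
$$p_1(s)=\int_s^\infty\langle s'\rangle^{-3}ds',\qquad p_2(s)=\int_s^\infty k(s')\langle s'\rangle^{-5/4}ds',\qquad\mathcal W=p_1(\phi_1/R)\,p_2(\phi_2),$$
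$$m^2=R^{-1}|p_1'(\phi_1/R)|\,p_2(\phi_2)+p_1(\phi_1/R)\,|p_2'(\phi_2)|,\qquad\mathsf p^2=p_1(\phi_1/R)\,k(\phi_2).$$
We have $p_2\lesssim k$ and $|\phi_2|\le2r$. Hence, with constants independent of $A$,
$$-(\partial_t+e\cdot\nabla)\mathcal W\ge\tfrac12m^2,\qquad|\partial\mathcal W|\lesssim m^2,\qquad m\gtrsim\mathsf p\,r^{-5/8},\qquad\mathcal W/m\lesssim\mathsf p\,r^{5/8}.$$
The functions $m$ and $\mathsf p\,r^{s}$ are weights in the sense of Appendix A, uniformly in $R$, $t_0$ and $e$.

Multiply $(\Box+h\partial^2)w_j$ by $\mathcal W\partial_tw_j$ and integrate over $\mathbb R^4$. This is legitimate because $\mathcal W\to0$ and $m^2=O(t^{-2})$ as $t\to\infty$, while $\partial w_j$ decays rapidly as $t\to-\infty$. The operator $\Box$ contributes
$$-\int\Big(\tfrac12\mathcal W_t|\partial w_j|^2-\partial_tw_j\,\nabla\mathcal W\cdot\nabla w_j\Big)\ge\tfrac12\|m\partial_tw_j\|^2-C\|mg_j\|\|m\partial w_j\| .$$
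The term $h\partial^2$ contributes $O\big(\delta\int(m^2+\mathcal Wr^{-2})|\partial w_j|^2\big)$. Use (4.3) to absorb the terms with $g_j$, and Lemma A.1 to commute $h$ and the weights with $\pi_j(D/\Lambda)$. For $\theta$ small and $\Lambda$ large, we obtain
$$\|\mathsf p\,r^{-5/8}\partial w_j\|\le C\|\mathsf p\,r^{5/8}F\|+C''\delta\|\mathsf p\,r^{5/8}r^{-2}\partial w\|,\tag{4.4}$$
where $C$ is independent of $\theta$, $A$ and $\Lambda$.

We claim that every function $\tilde F$ satisfies
$$\int p_1(\phi_1/R)\,r^{5/4}|\tilde F|^2\lesssim R\,[\tilde F]_{7/8}^2.\tag{4.5}$$
Let $[\tilde F]_{7/8}=1$. For $D\ge1$, summing over dyadic $R'$ gives
$$\int_{|z-z_0|\le D}r^{5/4}|\tilde F|^2\lesssim\sum_{R'\lesssim D}(D/R')R'^{-1/2}\lesssim D .$$
Consider a shell $|z-z_0|\approx D\ge R$. Where $|x-Z(t_0)|\le|t-t_0|/2$, we have $\phi_1\ge|t-t_0|$, so $p_1\lesssim(R/D)^2$. This part contributes $O(R^2/D)$. On the rest of the shell $r\approx D$, and the contribution is $O(D^{-1/2})$. Summing over dyadic $D$ proves (4.5).

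**Step 3. Proof of (i).** Take $A=1$, and fix $\theta$ and $\Lambda$. On $A_R(t_0)$ we have $\mathsf p\gtrsim1$. Also $[r^{-2}\partial w]_{7/8}\lesssim\mathfrak m$. So (4.4) and (4.5) give
$$[\partial w_j]_{-9/8}\lesssim[F]_{7/8}+\delta\mathfrak m .$$
Reassemble $\partial w$ using (4.2) and Lemma A.1, and absorb $\delta\mathfrak m$.

**Step 4. Proof of (ii).** Take $R=1$, and let $t_0$ be as in the definition of $\mathcal B_M$. Constants may now depend on $M$. Let $m_0=\langle z-z_0\rangle^{-3}$. Then $\|m_0\partial w\|\lesssim\mathfrak m$.

By Lemma A.1, $\int B\mathfrak q(\partial w)$ differs from the sum of the same integrals for $w_{\rm low}$, $w_{\rm ell}$ and the $w_j$ by at most $C'\Lambda^{-1}\mathfrak m^2$. The first two are controlled by (4.2). For the others,
$$\mathfrak q(\partial w_j)=\big(e_j\cdot\hat{\mathbf y}-\tfrac1{10}\big)(\partial_tw_j)^2+O(|g_j||\partial w_j|).$$
By Lemma A.1 and $\sum\pi_j^2\le1$, we have $\sum_j\|m_0\partial w_j\|^2\lesssim\mathfrak m^2$ for large $\Lambda$. By (4.3), the last terms therefore contribute at most $(C\theta+C'\Lambda^{-1})\mathfrak m^2$ in total.

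The first term is negative only where $e_j\cdot\hat{\mathbf y}<1/10$. At such points of $\operatorname{supp}B$ we have $\phi_2\le-8$, so $k=A$. On $\operatorname{supp}F_2$ we have $\phi_2\ge-6$, so $k=1$. Hence (4.4) and (4.5) give
$$\int_{e_j\cdot\hat{\mathbf y}<1/10}B|\partial w_j|^2\lesssim A^{-1}[F_2]^2_{7/8}+[F_1]_{7/8}^2+C''\delta^2\mathfrak m^2 .$$
The number of indices $j$ depends only on $\theta$. Choosing $\theta,A,\Lambda,\delta$ successively proves (ii). ∎

**Proposition 4.3 (Nonlinear far field).** *Let $G$ and the $\mathbb R^4$-valued function $\Theta$ be smooth, with compact support in $\{t\ge0,\ |\mathbf y|\le2\}$. Suppose that $\|G\|_{(60)}+\|\Theta\|_{(60)}\lesssim\delta$, with $\delta$ small. For every $T_1$, the problem*
$$\Box v+\eta(t-T_1)H^{\alpha\beta}(\partial v+\Theta)\partial^2_{\alpha\beta}v=G,\qquad v=0\ \text{ for }t\le0,$$
*has a global smooth solution. Uniformly in $T_1$,*
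$$[\partial\partial^{\le60}v]_{-9/8}+\sup r|\partial^{\le36}v|\lesssim\|G\|_{(60)},\qquad\sup r|\partial^{\le33}(v-E*G)|\lesssim\delta\|G\|_{(60)}.\tag{4.6}$$
*Given $\gamma$ and $M$, if $\delta$ is small enough, then for all $B\in\mathcal B_M$,*
$$\int B\,\mathfrak q(\partial\partial_t^{60}v)\ge-\gamma\|G\|^2_{(60)}-C_{\gamma,M}\|G\|_{(1)}^2.\tag{4.7}$$

*Proof.* Suppose that $v$ exists globally. Then $\Box v\in C_0^\infty$, and
$$\mathcal M=[\partial^{\le34}\Box v]_2+[\partial\partial^{\le60}v]_{-9/8}$$
is finite. Assume that $\mathcal M\le\delta^{1/2}$.

Interpolate between the orders $34$ and $59$ on unit cubes, and sum by Hölder's inequality. Since $2-\frac3{25}\cdot\frac{25}8=\frac{13}8$, this gives $[\partial^{\le37}\Box v]_{13/8}\lesssim\mathcal M$. As $13/8>3/2$, Lemma 4.1 yields
$$\sup r|\partial^{\le36}v|+[\bar\partial\partial^{\le37}v]_0\lesssim\mathcal M.\tag{4.8}$$

For $|\mathbf y|>2$,
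$$H^{\alpha\beta}(\partial v)\partial^2_{\alpha\beta}v=-\frac{\partial^\alpha v\,\mathcal Q(v,\partial_\alpha v)}{1+\partial^\gamma v\,\partial_\gamma v}.$$
By (4.1), its derivatives of order at most $34$ are $O(|\partial^{\le36}v|^2|\bar\partial\partial^{\le35}v|)$. For $|\mathbf y|\le2$, the derivatives of the nonlinear term of these orders are $O(\delta\mathcal M)$. Therefore
$$[\partial^{\le34}(\Box v-G)]_2\lesssim\delta\mathcal M,\qquad\sup r|v|\lesssim\|G\|_{(1)}+\delta\mathcal M.\tag{4.9}$$

For $|\alpha|\le60$, the function $w=\partial^\alpha v$ satisfies the equation of Lemma 4.2. Here $h=\eta H(\partial v+\Theta)$, $F_2=\partial^\alpha G$, and $F_1$ is the commutator. Each term of $F_1$ contains at least three factors from $\partial v$, $\Theta$ and their derivatives. All factors but one carry at most $30$ derivatives. By (4.8),
$$|F_1|\lesssim\delta r^{-2}|\partial\partial^{\le60}v|+\delta^{1/2}\mathcal M|\partial^{\le60}\Theta|,\qquad\text{so}\quad[F_1]_{7/8}\lesssim\delta\mathcal M .$$
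Lemma 4.2(i) and (4.9) now give $\mathcal M\lesssim\|G\|_{(60)}+\delta\mathcal M$. Hence
$$\mathcal M\lesssim\|G\|_{(60)}\ll\delta^{1/2}.$$

We close the argument by continuity in $T_1$. For $T_1\le-1$ the problem is linear, and the last bound holds without any assumption on $\mathcal M$. The equation is linear for $t\ge T_1+1$. So, by the standard theory of the Cauchy problem, the set of $T_1$ with a global solution is open, and $\mathcal M$ is continuous on it. The uniform bound (4.8) allows passage to limit values of $T_1$. Thus the bound holds for all $T_1$.

Now (4.6) follows from (4.8), (4.9) and Lemma 4.1. Estimate (4.7) follows from Lemma 4.2(ii) and (4.9). ∎

## 5. Continuity argument and proof of Theorem 1.1

Let a smooth solution of (1.1) be given on $[0,T]$, with $\|(\rho_0-1,\mathbf u_0)\|_{H^{60}}\le\varepsilon\ll1$. Set
$$\mathcal H=\sup_{t\le T}\big(\|U(t)\|_{60,10}+\|\Phi(t)\|_{L^2(\mathcal O_{10})}\big),\qquad\beta=\sup_{t\le T}|b(t)|_{60},\qquad\mathcal N=\mathcal H+\beta .$$

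**Proposition 5.1.** *There are $\delta,C>0$, independent of $T$, such that if*
$$\mathcal N+\sup|\partial^{\le33}\varphi|\le\delta,\tag{5.1}$$
*then*
$$\mathcal H+\sup\langle x-X(t)\rangle|\partial^{\le33}\varphi|\le C(\varepsilon+\beta).$$

*Proof.* Assumption (5.1) implies (S). It also bounds the derivatives that enter the constants of Lemmas 2.2 and 3.1 for $k=60$. Lemma 3.1, (2.2) and the support property give the conclusion on $[0,\min(T,20)]$. So let $T\ge20$.

Call a nonnegative quantity *negligible* if, for each $\gamma>0$, it is at most $\gamma\mathcal N+C_\gamma(\varepsilon+\beta)$ whenever $\delta\le\delta_\gamma$, uniformly in $T$ and $t$. We write $\mathfrak e$ for such quantities. It suffices to prove that $\mathcal H$ is negligible and that the pointwise norm is $O(\mathcal N)$. Below, $I$ denotes a time interval of length one.

**Part I. Reduction to the far field problem.**

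Extend $X$ by constants outside $[0,T]$, and let $Z$ be its mollification at unit scale. Then $Z-X$ and each derivative of $Z$ are $O(\delta)$. We apply Sect. 4 with the time variable $s=t+\varphi$, so that $\mathbf y=x-Z(s)$.

By (5.1), the function $f$ of Lemma 2.1 is defined for $s\le T-1$ and $|\mathbf y|\ge3/4$. There it vanishes for $s\le1/8$, and we extend it by zero to negative $s$. Moreover,
$$f\circ\mathcal T=\Phi,\qquad\mathcal T(t,y)=\big(t+\Phi(t,y),\,X(t)+Q(t)y\big).$$
By (2.2), $\|\Phi\|_{H^{61}(I\times\mathcal O_{10})}\lesssim\mathcal N$. Up to a time-independent Euclidean motion, $\mathcal T$ is within $O(\mathcal N)$ of the identity in the same norm. The composition and inverse function theorems in $H^{61}$ show that $f$ is $O(\mathcal N)$ in $H^{61}$ on unit time intervals, for $3/4\le|\mathbf y|\le3$.

Put
$$v=(1-\chi(\mathbf y))f,\qquad\Theta=\tilde\chi(\mathbf y)\,\partial(\chi(\mathbf y)f),\qquad G=-\big[\Box+H^{\alpha\beta}(\partial f)\partial^2_{\alpha\beta},\,\chi(\mathbf y)\big]f .$$
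Since $\partial v+\Theta=\partial f$ on the support of $v$, we have
$$\Box v+H^{\alpha\beta}(\partial v+\Theta)\partial^2_{\alpha\beta}v=G .$$
Both $G$ and $\Theta$ involve only $f$ and $\partial f$.

For $T'\in\{T-1,T-4\}$, multiply $G$ and $\Theta$ by $\eta(s-T'+1)$. The products have $\|\cdot\|_{(60)}$ norm $O(\mathcal N)$. Apply Proposition 4.3 to them with $T_1=T$. By uniqueness for the Cauchy problem, the solution equals $v$ for $s\le T'-1$.

Take $T'=T-1$ and transform (4.6) back to the original variables. For $I\subset[0,T-3]$ and $t\le T-3$, we obtain
$$\|\Phi\|_{H^{61}(I\times\mathcal O_{32})}+\|U\|_{H^{60}(I\times\mathcal O_{32})}\lesssim\mathcal N,\qquad\langle x-X(t)\rangle|\partial^{\le36}\varphi|\lesssim\mathcal N.\tag{5.2}$$

It remains to consider $T-3\le t\le T$ in the pointwise bound. For $|x-X(t)|\le10$, use Sobolev's inequality. Elsewhere, the backward cone of slope $2$ from the unit ball about $x$ stays away from the body down to time $T-3$. The usual $H^{35}$ energy estimate for (1.1) in this cone, (5.2), and integration of (1.2) in $t$ give
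$$\langle x-X(t)\rangle|\partial^{\le33}\varphi|\lesssim\mathcal N\quad\text{on }[0,T].\tag{5.3}$$

**Part II. The potential itself is negligible.**

In the variables $(t,y)$, with $\Box=\partial_t^2-\Delta_y$, define
$$G^0=-[\Box,\chi]\Phi,\qquad v^0=E*G^0,\qquad\mathsf r=v^0-(1-\chi)\Phi .$$
The function $G^0$ vanishes near $t=0$ and is extended by zero to $t<0$. We claim that
$$\|\mathsf r\|_{C^5([0,T-3]\times B_{30})}\lesssim\delta\mathcal N.\tag{5.4}$$

Fix $t_1\le T-3$. After a Euclidean motion we may assume that $X(t_1)=0$ and $Q(t_1)=I$. For times in $[t_1-40,t_1]$ and $|y|\le31$, both $\mathcal T-\mathrm{id}$ and $Z$ are $O(\delta)$ in $C^{10}$. Hence, when evaluated at the same arguments, the differences
$$G-G^0\qquad\text{and}\qquad v-(1-\chi)\Phi$$
are $O(\delta\mathcal N)$ in $C^5$ there. By Huygens' principle, only these times enter $E*G$ and $E*G^0$ at time $t_1$ in $B_{30}$. Finally, $v-E*G=O(\delta\mathcal N)$ in $C^5$ by (4.6). This proves (5.4).

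Let $\Psi=\chi\Phi+v^0=\Phi+\mathsf r$. It is defined on the fixed domain $[0,T-3]\times\mathcal O$ and has the same initial data as $\Phi$. It satisfies
$$\Box\Psi=\chi\,\Box\Phi,\qquad\partial_\nu\Psi=b\cdot\mathbf n+\partial_\nu\mathsf r .$$
By (2.1) and (2.2), $\chi\Box\Phi=O(\delta\mathcal N)$ uniformly. The boundary value is $O(\beta+\delta\mathcal N)$ in $C^3$. Extend it as a constant along normals, multiply by $\chi d$, and subtract the result from $\Psi$. Lemma 2.3 applies to the difference. With (5.4), it gives
$$\sup_{t\le T-3}\|\Phi(t)\|_{L^2(\mathcal O_{30})}\lesssim\varepsilon+\beta+\delta\mathcal N.\tag{5.5}$$
Interpolating with (5.2), we find
$$\|\Phi\|_{H^{60}(I\times\mathcal O_{30})}+\|U\|_{H^{59}(I\times\mathcal O_{30})}\le\mathfrak e,\qquad I\subset[0,T-3].\tag{5.6}$$
In particular, for $T'=T-4$ the truncated source has negligible $\|\cdot\|_{(1)}$ norm.

**Part III. The highest derivatives are negligible.**

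Let $V=\partial_t^{60}U$ and $\tilde V=V-V_g$, with $g=b^{(60)}$ and $\iota$ arbitrarily small. Let $\zeta=1$ for $|y|\le25$, let $\zeta=\cos^2(\pi(|y|-25)/6)$ for $25\le|y|\le28$, and let $\zeta=0$ for $|y|\ge28$. Define
$$\mathcal E(t)=\frac12\int\zeta\rho|\tilde V|^2dy,\qquad\bar{\mathcal E}(t)=\int_t^{t+1}\mathcal E\,ds,\qquad\mathcal S(t)=\int|\nabla\zeta||V|^2dy .$$
Fix a large number $L_0$. The quantities $\mathfrak e$ and the $O(\cdot)$ terms below may depend on $L_0$, but the constants in $\lesssim$ do not.

**Step 1. Energy leaves the body.** Let $0\le t_1\le t_2\le T-7$ and $t_2-t_1\le L_0$. Consider the Lipschitz function
$$\mu(t)=\int_0^1\mathbf 1_{[t_1+s,\,t_2+s]}(t)\,ds .$$
By (2.1), (5.2) and Lemma 2.4, $L\tilde V=O(\delta\mathcal N+\beta)$ in $L^2(I\times\mathcal O_{30})$. Also $\tilde V'\cdot\nu=0$ on $\partial K$. So (2.3) gives
$$\bar{\mathcal E}(t_2)-\bar{\mathcal E}(t_1)=\iint\mu|\nabla\zeta|\,V_0\,\frac y{|y|}\cdot V'+O(\delta\mathcal N^2+\beta\mathcal N).$$

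By (2.4), $(c-1,\mathbf u)=\partial f+O(|\partial f|^2)$. Let $w=\partial_s^{60}v$. The chain rule and (5.2) show that, on the shell $25\le|y|\le28$,
$$V=(\partial_sw,\,Q^T\nabla w)\circ\mathcal T+O(\delta\mathcal N)\quad\text{in }L^2\text{ on unit time intervals}.$$
Apply (4.7) with $T'=T-4$ and $B=\mu(s)|\nabla\zeta|(\mathbf y)$. Changing variables by $\mathcal T$ costs $O(\delta\mathcal N^2)$. Using Part II, we obtain
$$\bar{\mathcal E}(t_2)+\frac1{20}\int\mu\,\mathcal S\,dt\le\bar{\mathcal E}(t_1)+\mathfrak e^2.\tag{5.7}$$

**Step 2. Energy cannot stay near the body.** Let $t_0\le T-7$. If $t_0\le L_0$, then (5.7) and Lemma 3.1 give $\bar{\mathcal E}(t_0)\le\bar{\mathcal E}(0)+\mathfrak e^2\le\mathfrak e^2$. Otherwise put $t_1=t_0-L_0$. By (5.7) and (5.2),
$$\int_{t_1+1}^{t_0}\mathcal S\,dt\lesssim\mathcal N^2+\mathfrak e^2.\tag{5.8}$$

By (2.1), $\mathcal Pa=\mathcal D^2a-c^2\Delta a$ is quadratic in $(\partial U,b)$, with smooth coefficients. On $\partial K$, the tangency of $\tilde u$ gives
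$$c\,\partial_\nu a=b'\cdot\mathbf n+\tilde u\cdot\nabla(b\cdot\mathbf n)-u\cdot(\tilde u\cdot\nabla)\nu+\nu\cdot(\omega\times u).$$
The right side contains no derivative of $u$. Thus $a_1=\partial_t^{59}a$ satisfies, on unit time intervals,
$$\mathcal Pa_1=O(\delta\mathcal N)\ \text{ and }\ \partial a_1=V+O(\delta\mathcal N)\quad\text{in }L^2(I\times\mathcal O_{30}),$$
$$\partial_\nu a_1=O(\beta+\delta\mathcal N)\quad\text{in }L^2(I;H^{1/2}(\partial K)).$$
By (5.6), $a_1$ is negligible in $L^2(I\times\mathcal O_{30})$.

Apply Proposition 3.2 to
$$\psi=\eta(t_1+2-t)\,\eta(t-t_0+1)\,\eta(|y|-26)\,a_1,$$
after cutting off $\tilde u$ and $c-1$ outside $[t_1,t_0+1]$. The commutator of $\mathcal P$ with the time cutoff is supported in two unit intervals, so its norm is $\lesssim\mathcal N$. The commutator with the space cutoff is supported where $|\nabla\zeta|\gtrsim1$, so it is controlled by (5.8). Since $\zeta\lesssim|\nabla\zeta|$ for $|y|\ge26$, we conclude that
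$$\int_{t_1+2}^{t_0-1}\mathcal E\,dt\lesssim\mathcal N^2+\mathfrak e^2 .$$

By (5.7), $\bar{\mathcal E}(t_0)\le\bar{\mathcal E}(t)+\mathfrak e^2$ for $t_1+2\le t\le t_0-2$. Averaging over these $t$ gives
$$\bar{\mathcal E}(t_0)\lesssim L_0^{-1}\mathcal N^2+\mathfrak e^2 .$$
As $L_0$ is arbitrary, $\bar{\mathcal E}(t_0)^{1/2}$ is negligible for all $t_0\le T-7$.

**Step 3. Conclusion.** Let $7\le t\le T$ and $t_0=t-7$. By Step 2, (5.6) and Lemma 2.2,
$$\int_{t_0}^{t_0+1}\|U(t')\|^2_{60,24}\,dt'\le\mathfrak e^2 .$$
Choose $t'\in[t_0,t_0+1]$ with $\|U(t')\|_{60,24}\le\mathfrak e$. Lemma 3.1 on $[t',t]$ gives $\|U(t)\|_{60,10}\le\mathfrak e$. By (5.5) and (2.2), $\|\Phi(t)\|_{L^2(\mathcal O_{10})}\le\mathfrak e$ as well.

Thus $\mathcal H\le\frac12\mathcal N+C(\varepsilon+\beta)$ for small $\delta$. Together with (5.3), this proves the proposition. ∎

**Proof of Theorem 1.1.** Lemma 6.1 below gives a local solution. The left side of (5.1) is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. As long as (5.1) holds, Proposition 5.1 and $\beta\le\varepsilon$ improve it to $C\varepsilon\le\delta/2$. By Lemma 6.1 the solution is global, and Proposition 5.1 gives (1.3). ∎

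## 6. Local existence

We use the following classical result, which belongs to the theory of quasilinear symmetric hyperbolic systems with characteristic boundary [4, 16]; see also [17].

*If the motion of the wall is prescribed and smooth, and the data are smooth, have positive density and are compatible to all orders, then the barotropic Euler equations with impermeable boundary have a smooth solution for a short time.*

By finite propagation speed, our problem reduces to a bounded domain. The vorticity is transported by the flow and so remains zero.

Let $\mathbb M=\operatorname{diag}(mI,\mathbb J)$ and $\mathbb B(b)=(m\omega\times\ell,\ \omega\times\mathbb J\omega)$. Since $\int_{\partial K}\mathbf n\,d\sigma=0$, equation (1.4) reads
$$\mathbb Mb'+\mathbb B(b)=\mathbb F:=\int_{\partial K}a\,\mathbf n\,d\sigma,\qquad b\cdot\mathbb B(b)=0.\tag{6.1}$$

**Lemma 6.1.** *Consider either the prescribed or the free problem. Let the data be smooth, irrotational, compactly supported and compatible, and let them satisfy (S) with $\delta_*/2$. Then there is a unique smooth solution for a short time. A smooth solution which satisfies (S) with $\delta_*/2$ on $[0,T)$, $T<\infty$, extends beyond $T$.*

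*Proof.* Apply Lemma 3.1 with a radius containing the support of $U$. For $k\le7$, its constant is controlled by (S). For $k\ge8$, we have $(k+1)/2\le k-3$, so it is controlled by the estimate of order $k-1$. In the prescribed case, induction therefore bounds all derivatives while (S) holds. The solution then extends smoothly to $t=T$, with compatible values, and can be restarted.

In the free case, (6.1) and the trace theorem give, inductively,
$$|b(t)|_k\le C_k\Big(1+\sup_{s\le t}\|U(s)\|_{k,1}\Big).\tag{6.2}$$
With Gronwall's inequality, the same argument bounds all derivatives.

To construct the free solution, choose a smooth function $\mathbb F^0(t)$ with the formal Taylor series of $\mathbb F$ at $t=0$. Let $j_h$ be a mollifier supported in $[h,2h]$. Replace the right side of (6.1) by
$$\mathbb F^0+j_h*(\mathbb F-\mathbb F^0),$$
where $\mathbb F-\mathbb F^0$ is extended by zero to $t<0$.

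On $[0,h]$ this determines a smooth $b$ with the correct Taylor series. The data are then compatible with this prescribed motion, and $\mathbb F-\mathbb F^0$ vanishes to infinite order at $t=0$. The solution on $[0,t]$ determines $b$ on $[0,t+h]$. So the prescribed case yields a solution, step by step, as long as (S) holds.

Estimate (6.2) is uniform in $h$. Hence all derivatives are bounded uniformly in $h$ while (S) holds. In particular, (S) persists on an interval independent of $h$. A subsequence converges in $C^\infty$, as $h\to0$, to a solution of (1.1), (1.4).

For uniqueness, apply (2.3) to the difference of two solutions in the frame of the body. The boundary flux is $(b_1-b_2)\cdot(\mathbb F_1-\mathbb F_2)$. It vanishes in the prescribed case. In the free case it equals
$$\tfrac12\tfrac d{dt}\big((b_1-b_2)\cdot\mathbb M(b_1-b_2)\big)+O(|b_1-b_2|^2).$$
Gronwall's inequality completes the proof. ∎

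## 7. Global motion of a free rigid body

**Proof of Theorem 1.2.** Identity (2.3) with $V=U$, together with (2.1) and (6.1), shows that
$$\frac12\int_{\mathcal O}\rho|U|^2dy+\frac12b\cdot\mathbb Mb$$
is constant in time. Under (5.1), it follows that
$$\|U(t)\|_{L^2(\mathcal O)}+|b(t)|\lesssim\varepsilon.\tag{7.1}$$
Differentiating (6.1) up to $59$ times gives
$$|b(t)|_{60}\lesssim|b(t)|+\sum_{j\le59}\|\partial_t^ja(t)\|_{L^2(\partial K)}.\tag{7.2}$$

For $T\le1$, Lemma 3.1, (7.2) and Gronwall's inequality give $\beta\lesssim\varepsilon$.

For $T\ge1$, use the trace inequality $\|\psi\|_{L^2(\partial K)}^2\lesssim\|\psi\|_{L^2(\mathcal O_1)}\|\psi\|_{H^1(\mathcal O_1)}$. Then interpolate in $(t,y)$ on unit time intervals between (7.1) and the norm $\mathcal H$. By (7.2),
$$\beta\le\gamma\mathcal H+C_\gamma\varepsilon\qquad\text{for every }\gamma>0 .$$

Proposition 5.1 applies to any smooth solution of (1.1), whatever determines $b$. It gives $\mathcal H\le C(\varepsilon+\beta)$. Taking $\gamma=1/(2C)$, we obtain $\mathcal H+\beta\lesssim\varepsilon$ and (1.3) on $[0,T]$, with constants independent of $T$. This improves (5.1) when $\varepsilon_0$ is small. Lemma 6.1 and the continuity argument of Sect. 5 finish the proof. ∎

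## Appendix A. Auxiliary lemmas

A positive function $m$ on $\mathbb R^4$ is a *weight* if
$$|m(z)/m(z')-1|\le C|z-z'|\langle z-z'\rangle^{C}$$
for some $C$. Sums, products and real powers of weights are weights.

**Lemma A.1.** *Let $\pi$ be a symbol of order zero, $\Lambda\ge1$ and $\Pi=\pi(D/\Lambda)$. Let $m$ be a weight.*

(a) *$\|m\Pi F-\Pi(mF)\|\lesssim\Lambda^{-1}\|mF\|$. Hence $\|m\Pi F\|\le(\sup|\pi|+C\Lambda^{-1})\|mF\|$.*

(b) *If $B$ is Lipschitz with compact support, then $\|m^{-1}[B,\Pi]F\|\lesssim\Lambda^{-1}\|mF\|$.*

(c) *$[\Pi F]_\sigma\lesssim[F]_\sigma$ for every $\sigma$, uniformly in $\Lambda$.*

(d) *If $|\partial^{\le2}h|\le\delta r^{-2}$, then $\|m[h,\Pi]\partial F\|\le C_\Lambda\delta\|mr^{-2}F\|$.*

*Proof.* Away from the origin, $\Pi$ has kernel $\Lambda^4k(\Lambda z)$, where $|k(z)|\lesssim_n|z|^{-4}\langle z\rangle^{-n}$ for every $n$. Thus
$$\int\Lambda^4|k(\Lambda z)||z|\langle z\rangle^Cdz\lesssim\Lambda^{-1},$$
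and Schur's test proves (a) and (b).

For (c), apply (a) with $m=\langle\operatorname{dist}(z,A_R(t_0))\rangle^{-n}$ and $n$ large. For this weight, $\|mF\|\lesssim R^{-\sigma}[F]_\sigma$.

For (d), write $[h,\Pi]\partial F=[h,\Pi\partial]F+\Pi(\partial h\,F)$. In the kernel of the first term, expand
$$h(z)-h(z')=(z-z')\cdot\partial h(z')+O\big(\delta|z-z'|^2\langle z-z'\rangle^2r(z')^{-2}\big).$$
The linear part gives multipliers of order zero applied to $\partial h\,F$, and (a) applies to them. The remainder gives an integrable, rapidly decreasing kernel, and Schur's test applies. ∎

**Lemma A.2.** *Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood–Paley operators on $\mathbb R_t$. If $|g'|+|g''|\le\delta$, then*
$$\sum_\lambda\|[\Delta_\lambda,g]F\|_{L^2}^2\lesssim\delta^2\|F\|^2_{H^{-1}} .$$

*Proof.* Write $F=F_0+\partial_tF_1$ with $\|F_0\|+\|F_1\|\lesssim\|F\|_{H^{-1}}$. On $F_0$, the commutator has norm $O(\delta/\lambda)$. For $\partial_tF_1$, write
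$$g(s)-g(t)=g'(t)(s-t)+\varrho(t,s),\qquad|\varrho|\lesssim\delta|s-t|^2,\qquad|\partial_s\varrho|\lesssim\delta|s-t| .$$
The first term gives $g'$ times a uniformly bounded multiplier, supported at frequencies $\approx\lambda$, applied to $F_1$. These terms are square summable. After an integration by parts in $s$, the second term gives an operator of norm $O(\delta/\lambda)$. ∎
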